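\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Lint}{L_{\mathrm{int}}}
\newcommand{\Gaff}{G_{\mathrm{aff}}}
\newcommand{\dl}{\operatorname{dlog}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
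\newcommand{\fb}{\mathfrak{b}}

\title[Internality of arbitrary systems]{Internality of arbitrary systems of algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eagles and Jimenez characterized the autonomous systems on affine space that are almost internal to the constants. We remove both hypotheses, and treat non-autonomous systems on arbitrary varieties of any dimension $k$. One criterion uses explicit Riccati systems over the base field. A second uses triangular systems in $k+1$ unknowns, after a base change of transcendence degree at most $k(k+1)/2$. This bound is optimal, and on affine space $k$ unknowns always suffice if and only if $k\leq 3$. For autonomous systems we obtain a criterion by scalar equations. As applications, we classify the almost internal non-autonomous systems on the plane, and show that a birational criterion for internality suggested by Eagles and Jimenez is true for $k\leq 3$ and false for $k\geq 5$.
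\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be an algebraically closed differential field of characteristic zero, with field of constants $C$, and consider the equations
\begin{equation}\tag{$\dagger$}\label{sys}
\begin{cases}
y_1'=f_1(y_1,\dots,y_k)\\
\quad\vdots\\
y_k'=f_k(y_1,\dots,y_k)
\end{cases}
\end{equation}
with $f_i\in F(x_1,\dots,x_k)$. They turn $F(x_1,\dots,x_k)$ into a differential field, with $g'=\sum_i f_i\,\partial g/\partial x_i+g^{\delta}$, where $g^\delta$ is obtained by differentiating the coefficients of $g$. More generally, a \emph{system of dimension $k$} will be an irreducible $F$-variety $V$ of dimension $k$ with a derivation of $F(V)$ extending that of $F$. This covers implicit equations of any order. The system is \emph{autonomous} if $F=C$.

A system is \emph{internal to the constants} if its general solution is a rational function of finitely many particular solutions and of arbitrary constants. It is \emph{almost internal} if an algebraic function suffices. Rosenlicht \cite{Ros} determined when this happens for one autonomous equation $y'=f(y)$, and his result was extended to all dimensions in \cite{EJ}:

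\begin{theorem*}[Eagles--Jimenez]
An autonomous system \eqref{sys} is almost internal to the constants if and only if there are algebraically independent $g_1,\dots,g_k\in F(x_1,\dots,x_k)$, each satisfying
\begin{equation}\tag{$\ast$}\label{EJ}
g_i'=\lambda_ig_i\ \text{ with }\lambda_i\in F,\qquad\text{or}\qquad g_i'=1.
\end{equation}
\end{theorem*}

In \cite[Section 5]{EJ}, two generalizations are left open: to arbitrary varieties, and to non-autonomous systems, the second one already in the plane. Dimension one is understood through work of Jaoui and Moosa \cite{JM} and of Kumbhakar, Roy and Srinivasan \cite{KRS}. In higher dimension there are criteria for special fibered systems, due to Jin and Moosa \cite{JinM} and to Kumbhakar and Srinivasan \cite{KS2}. The last two authors also study differential subfields of strongly normal extensions by means of higher order Riccati equations \cite{KS1}. Finally, it has been known in substance since the work of Buium, Nishioka and Umemura \cite{Bui,Nis,Ume} that internal systems come from actions of algebraic groups. Our problem is to say which equations these actions produce, and how many are needed.

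We carry out both generalizations at once. Two families of equations take the place of \eqref{EJ}. The first consists of the \emph{triangular systems} over a differential field $K$:
\begin{equation}\tag{$\triangle$}\label{tri}
z_i'=\lambda_iz_i+P_i(z_1,\dots,z_{i-1}),\qquad \lambda_i\in K,\ P_i\in K[z_1,\dots,z_{i-1}].
\end{equation}
The second consists of the \emph{twisted Riccati systems}. Their unknowns are a point $\alpha$ of an abelian variety $A$ over $C$, possibly zero, and scalars $z_1,\dots,z_n$. With $z_0=1$, they read
\begin{equation}\tag{$\bigstar$}\label{ric}
\dl(\alpha)=v,\qquad z_i'=\sum_{j=0}^n s_{ij}z_j-z_i\sum_{j=0}^n s_{0j}z_j\quad(1\leq i\leq n).
\end{equation}
Here $v\in\Lie(A)(F)$, and $(s_{ij})$ is the sum of a matrix over $F$ and of commuting terms built from abelian differentials of the second and third kind (Definition \ref{def:ric}).

Say that a tuple from $K(V)$ has \emph{full rank} if $K(V)$ is algebraic over the field that it generates over $K$. Our main theorem is:

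\begin{theorem*}
For any system $V$ of dimension $k$ over $F$, the following are equivalent:
\begin{enumerate}[(i)]
\item it is almost internal to the constants;
\item some twisted Riccati system over $F$ has a solution of full rank in $F(V)$;
\item there is a differential field $K\supset F$ with $\trdeg(K/F)\leq k(k+1)/2$ such that some triangular system over $K$ in $k+1$ unknowns has a solution of full rank in $K(V)$.
\end{enumerate}
The same holds for internality, if the solutions are required to generate the function field.

For every $k$, some system \eqref{sys} requires $\trdeg(K/F)=k(k+1)/2$ in \emph{(iii)}. One can replace $k+1$ by $k$ for all systems \eqref{sys} if and only if $k\leq 3$.
\end{theorem*}

After a sufficiently large base change, an almost internal system has $k$ independent first integrals. However, the size of that base change cannot be bounded, even for $k=2$ (Section \ref{sec:rem}). The point of (iii) is that both the base change and the number of equations are controlled by $k$ alone.

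The most direct analogue of the Eagles--Jimenez theorem would ask for exactly $k$ independent functions in $F(x_1,\dots,x_k)$ that satisfy an internal system of the form \eqref{sys}. We show that they always exist if $k\leq3$. For every $k\geq4$ they may fail to exist, whatever the shape of the system, and a bounded base change does not help (Theorem \ref{thm:k}).

For autonomous systems, neither a base change nor extra unknowns are needed:

\begin{theorem*}
An autonomous system $V$ of dimension $k$ is almost internal to the constants if and only if there are a dominant rational map from $V$ to an abelian variety $A$, taking the system to an invariant vector field $v$, and $k-\dim A$ functions $g\in F(V)$, algebraically independent over $F(A)$, each satisfying either:
\begin{itemize}
\item $g'=(\lambda+\eta(v))g$, with $\lambda\in F$ and $\eta$ a form of the third kind on $A$,
\item $g'=c_0+\sum_l c_l\,\omega_l(v)$, where the $\omega_l$ are forms of the second kind on $A$ and the $c_l$ are rational first integrals of the system.
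\end{itemize}
\end{theorem*}

When $A=0$ this reduces to \eqref{EJ}. The $c_l$ cannot always be taken in $F$. In particular, an almost internal autonomous system need not be a finite cover of an invariant vector field on a commutative group (Example \ref{ex:ell}).

Here is the plan of the article. Section \ref{sec:prel} collects known material, including the passage from internal systems to group actions. Section \ref{sec:crit} proves the two theorems. For (ii) we compute the equations induced on the homogeneous bundles in Brion's embedding theorem \cite{Bri}. When $A=0$, this step is only the usual linearization of a group action. For (iii) we reduce to a Borel subgroup, bound its codimension, and triangularize its action. Section \ref{sec:app} contains three applications:
\begin{enumerate}
\item the list of almost internal non-autonomous systems on the plane,
\item the exact class of varieties on which the criterion \eqref{EJ} is valid,
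\item the birational criterion for internality suggested in \cite{EJ}, which holds for $k\leq3$ and fails for $k\geq5$.
\end{enumerate}
Section \ref{sec:rem} discusses the limits of these results.

\section{Preliminaries}\label{sec:prel}

\subsection{Model theory}

Let $\calU$ be a sufficiently saturated differentially closed field containing $F$, with constants $\calC$, so that $C=F\cap\calC$. Given a system $V$, we identify $F(V)$ with a differential subfield $L=F(a)$ of $\calU$, and call $p=\tp(a/F)$ its \emph{generic type}. A base change $K\supset F$ is always taken independent from $L$ over $F$, so that $KL=K(V)$. Generic points of varieties are meant in the sense of algebraic geometry.

\begin{definition}
The type $\tp(b/F)$ is \emph{$\calC$-internal} if $b$ is a tuple from $K\calC$ for some differential field $K\supset F$ independent from $b$ over $F$. It is \emph{almost $\calC$-internal} if $b$ is algebraic over such a field $K\calC$.
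\end{definition}

The next properties are standard, see \cite[Chapter 7, Section 4]{Pil} and \cite{EJ}.

\begin{fact}\label{fact:int}
The elements with $\calC$-internal type over $F$ form a differential field $\calI_F$. It contains $F\calC$ and all solutions of linear differential equations over $F$. Put $\Lint=L\cap\calI_F$. Then $p$ is $\calC$-internal if and only if $L=\Lint$, and almost $\calC$-internal if and only if $L$ is algebraic over $\Lint$. Both properties hold for $p$ if and only if they hold for a nonforking extension of $p$.
\end{fact}

Also, $p$ is \emph{weakly $\calC$-orthogonal} if and only if $L\cap\calC=C$. From differential algebra we use the following.

\begin{fact}[Kolchin {\cite[Chapters II and VI]{Kol}, \cite{Kol68}}]\label{fact:kol}
Let $K$ be a differential subfield of $\calU$.
\begin{enumerate}
\item $K$ and $\calC$ are linearly disjoint over $K\cap\calC$. Any differential field between $K$ and $K\calC$ is generated over $K$ by its constants.
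\item \emph{(Kolchin--Ostrowski)} Suppose that $e_i'/e_i\in K$ and $h_j'\in K$, and that $K(e,h)$ has the same constants as $K$. If the $e_i,h_j$ are algebraically dependent over $K$, then $K$ contains a nontrivial Laurent monomial in the $e_i$, or a nontrivial linear combination of the $h_j$ with coefficients in $K\cap\calC$.
\end{enumerate}
\end{fact}

A finitely generated differential extension $E$ of $F$ is \emph{strongly normal} if $E\cap\calC=C$ and all its $F$-conjugates lie in $E\calC$.

\begin{lemma}\label{lem:sn}
There is a strongly normal extension $E$ of $F$, independent from $L$ over $F$, with $\Lint\subset E\calC$.
\end{lemma}

\begin{proof}
Write $\Lint=F(b)$ and $q=\tp(b/F)$. By \cite[Chapter 7, Lemma 4.2]{Pil}, there are an $F$-definable function $f$ and a tuple $e$ of realizations of $q$ such that $q(\calU)\subset f(e,\calC^n)$. By compactness, there is an $F$-definable set $D\supset q(\calU)$ with $e\in D^r$ and $D\subset f(e,\calC^n)$. This is a first order condition on $e$ over $F$. So it is satisfied by some $e$ in a differential closure of $F$, which we may choose independent from $L$. Take for $E$ the differential field generated by $F$ and this $e$.
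\end{proof}

\subsection{Logarithmic-differential equations and group actions}

Algebraic groups and their actions are defined over $C$. For a connected group $G$ we use the right logarithmic derivative $\dl(\gamma)=\gamma'\gamma^{-1}$. It maps $G(\calU)$ onto $\Lie(G)(\calU)$, and
\[\dl(\gamma_1\gamma_2)=\dl(\gamma_1)+\operatorname{Ad}(\gamma_1)\dl(\gamma_2).\]
If $G$ acts on $Y$, each $u\in\Lie(G)(\calU)$ defines an equation $y'=u\cdot y$ on $Y$. For any $\gamma$ with $\dl(\gamma)=u$, its solutions are exactly the points $\gamma c$ with $c\in Y(\calC)$. If $u$ is over $F$, they therefore have $\calC$-internal type over $F$.

Let $\Gaff$ be the largest connected linear subgroup of $G$.

\begin{fact}\label{fact:gp}
\leavevmode
\begin{enumerate}
\item \emph{(Kolchin \cite[Chapter VI]{Kol})} Any strongly normal extension of $F$ is of the form $F(\gamma)$, where $\gamma$ is a generic point over $F$ of a connected group $G$ and $\dl(\gamma)\in\Lie(G)(F)$.
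\item \emph{(Brion \cite[Theorem 2]{Bri})} Let a connected group $G$ act faithfully on a normal quasi-projective variety $Y$. There are a closed subgroup $H\supset\Gaff$ with $H/\Gaff$ finite, a representation $\rho:H\to\mathrm{GL}(W)$, and an equivariant embedding of $Y$ in the projective bundle $G\times^H\bP(W)$ over the abelian variety $G/H$.
\item \emph{(Rosenlicht, see \cite{Bri})} If $G$ is connected and $Z$ is its connected center, then $G=Z\Gaff$.
\item Any rational action of a connected group is birationally conjugate to a regular action on a smooth projective variety.
\end{enumerate}
\end{fact}

To obtain (4), regularize the action \cite{Weil}, pass to a smooth stable quasi-projective open set \cite[Theorem 1]{Bri}, take its closure in the bundle of (2), and resolve singularities equivariantly \cite{Kollar}.

The next proposition is essentially known \cite{Bui,Nis,Ume}. We include a proof because we need this precise form, with first integrals allowed.

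\begin{proposition}\label{prop:lie}
There are a connected group $G$ acting faithfully on a smooth projective variety $Y$, an element $u\in\Lie(G)(F)$, and a point $y\in Y(L)$, generic over $F$, such that
\[\Lint=F(y)\qquad\text{and}\qquad y'=u\cdot y.\]
\end{proposition}

\begin{proof}
Write $L_0=\Lint$. Take $E=F(\gamma)$ and $G$ from Lemma \ref{lem:sn} and Fact \ref{fact:gp}(1), and put $u=\dl(\gamma)$. By Fact \ref{fact:kol}(1), $EL_0$ is generated over $E$ by its field of constants. This field is $C(c)$ for a generic point $c$ of some $C$-variety $Y$. Write $c=\phi(\gamma)$, with $\phi:G\dashrightarrow Y$ a rational map over $L_0$.

Let $h\in G(\calC)$ be generic over $EL_0$. Then $\gamma h^{-1}$ is generic over $L_0$ and has logarithmic derivative $u$, so it has the same type as $\gamma$ over $L_0$. Thus $\phi(\gamma h^{-1})$ is a constant point. The constants of $EL_0(h)$ are $C(c,h)$, so
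\[\phi(\gamma h^{-1})=h\cdot c\]
for a rational map $G\times Y\dashrightarrow Y$ over $C$. This identity holds for every pair with the type of $(\gamma,h)$ over $L_0$. Apply it to $(\gamma h^{-1},h^{-1})$, and to $(\gamma h^{-1},h_1)$ and $(\gamma,h_1h)$, where $h_1$ is a further generic constant point. We get $h^{-1}\cdot(h\cdot c)=c$ and $h_1\cdot(h\cdot c)=(h_1h)\cdot c$. So $G$ acts rationally on $Y$. By Fact \ref{fact:gp}(4), we may assume that the action is regular and that $Y$ is smooth and projective.

Put $y=\gamma c$. The map $x\mapsto x\cdot\phi(x)$ takes the value $y$ at both $\gamma$ and $\gamma h^{-1}$, which are independent generic points over $L_0$. Hence it is constant, and $y\in Y(L_0)$. Now $E(y)=E(c)=EL_0$, and $E$ is linearly disjoint from $L_0$ over $F$, so $F(y)=L_0$. As $c$ is generic over $E$, so is $y$. Finally, replace $G$ by its quotient by the kernel of the action.
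\end{proof}

\subsection{Abelian integrals}

An \emph{abelian quotient} of the system $V$ is a triple $(A,\alpha,v)$, where $A$ is an abelian variety over $C$, the point $\alpha\in A(L)$ is generic over $F$, and $v=\dl(\alpha)$ belongs to $\Lie(A)(F)$. Thus $\alpha$ is a dominant rational map $V\dashrightarrow A$. We identify $F(A)$ with $F(\alpha)\subset L$.

Consider a closed rational $1$-form $\eta$ on $A$, defined over $C$. We say that it is of the \emph{second kind} if for each point of $A$ there is $f\in C(A)$ such that $\eta-df$ is regular at that point. It is of the \emph{third kind} if the same holds with $df/f$ in place of $df$. Note that the residues are then integers. We write $\eta(v)\in F(A)$ for the contraction of $\eta$ with the invariant vector field $v$.

For example, on the curve $y^2=4x^3+ax+b$ with $x'=y$, the form $\omega=x\,dx/y$ is of the second kind and $\omega(v)=x$. Each point $(x_0,y_0)$ of the curve gives a form of the third kind with $\eta(v)=\frac{y+y_0}{2(x-x_0)}$.

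\begin{lemma}\label{lem:abel}
Let $(A,\alpha,v)$ be an abelian quotient and $g\in\calU$. Suppose that $g'=\eta(v)g$ with $\eta$ of the third kind, or that $g'=\omega(v)$ with $\omega$ of the second kind. Then $F(\alpha,g)\subset\calI_F$.
\end{lemma}

\begin{proof}
Let $\mu,p_1,p_2:A^2\to A$ be the sum and the projections. We use the classical addition formula
\[\mu^*\eta-p_1^*\eta-p_2^*\eta=d\phi/\phi\qquad\text{for some }\phi\in C(A^2)^\times.\]
To prove it we may assume $C=\bC$, by the Lefschetz principle. On the universal cover of $A$, the function $e=\exp\int\eta$ is meromorphic, and each period multiplies it by a scalar. So $\phi=e(z_1+z_2)/(e(z_1)e(z_2))$ is meromorphic on $A^2$, hence rational.

Assume $g\neq0$, and let $(\alpha_0,g_0)$ be an independent conjugate of $(\alpha,g)$ over $F$. Then $c=\alpha-\alpha_0$ is a constant point and $(\alpha_0,c)$ is generic in $A^2$. Evaluating the formula on the tangent vector $(\alpha_0',0)$ at $(\alpha_0,c)$ shows that $g/(g_0\phi(\alpha_0,c))$ is a constant. Hence $F(\alpha,g)\subset F(\alpha_0,g_0)\calC$. For $\omega$ the proof is the same, written additively with $\int\omega$ in place of $e$.
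\end{proof}

\section{Criteria for internality}\label{sec:crit}

In this section $V$ is a system of dimension $k$ with generic type $p$, and $G,Y,u,y$ are as in Proposition \ref{prop:lie}.

\subsection{Without base change}

\begin{definition}\label{def:ric}
A \emph{twisted Riccati system} over $F$ is a system \eqref{ric} whose matrix $S=(s_{ij})_{0\leq i,j\leq n}$ has the form
\[S=M+\sum_j\eta_j(v)D_j+\sum_l\omega_l(v)N_l,\]
where:
\begin{itemize}
\item the $\eta_j$ are of the third kind and the $\omega_l$ of the second kind on $A$,
\item $M$ has entries in $F$, the $D_j$ are diagonal with integer entries, and the $N_l$ are nilpotent with entries in $C$,
\item the matrices $M,D_j,N_l$ commute pairwise.
\end{itemize}
For a \emph{solution} $(\alpha,g_1,\dots,g_n)$ we require $\alpha$ to be generic over $F$.
\end{definition}

If $V$ is unirational then $A=0$, and $S$ is simply a matrix over $F$.

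\begin{theorem}\label{thm:ric}
Any solution in $L$ of a twisted Riccati system over $F$ lies in $\Lint$, and some such solution generates $\Lint$ over $F$. Thus $p$ is almost $\calC$-internal if and only if there is a solution of full rank, and $\calC$-internal if and only if there is one generating $L$.
\end{theorem}

\begin{proof}
Let $(\alpha,g)$ be a solution. Pick $e\neq0$ in $\calU$ with $e'/e=\sum_js_{0j}g_j$, where $g_0=1$. Then the column vector $w=e(1,g_1,\dots,g_n)$ satisfies $w'=Sw$. Choose $e_j\neq0$, $h_l$ and an invertible matrix $\Phi$ with
\[e_j'=\eta_j(v)e_j,\qquad h_l'=\omega_l(v),\qquad \Phi'=M\Phi.\]
By the commutation relations, $\prod_je_j^{D_j}\exp(\sum_lh_lN_l)\,\Phi$ is a fundamental matrix of $w'=Sw$. Its entries are in $\calI_F$ by Fact \ref{fact:int} and Lemma \ref{lem:abel}. So $w$, and hence $(\alpha,g)$, is rational over $\calI_F$.

For the second assertion, embed $Y$ in $G\times^H\bP(W)$ by Fact \ref{fact:gp}(2), and put $A=G/H$. We construct a local trivialization of this bundle in which the equation $y'=u\cdot y$ takes the form \eqref{ric}.

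Let $Z$ be the connected center of $G$ and $H_1=Z\cap H$. By Fact \ref{fact:gp}(3), the projection $\pi:Z\to A$ is an $H_1$-torsor, and our bundle is $Z\times^{H_1}\bP(W)$. Let $R\subset\operatorname{End}(W)$ be the algebra spanned by $\rho(H_1)$. It is commutative and commutes with $\rho(H)$. Let $D_j$ be its primitive idempotents, which are diagonal in a suitable basis of $W$, and let $N_l$ be a basis of its nilradical. The units of $R$ are the elements
\begin{equation}\label{eq:unit}
r=\Big(\sum_je_jD_j\Big)\exp\Big(\sum_lh_lN_l\Big),\qquad e_j\neq0.
\end{equation}
So $R^\times$ is a product of copies of $G_m$ and $G_a$, and the $R^\times$-torsor $Z\times^{H_1}R^\times\to A$ is Zariski locally trivial. This means that $A$ is covered by open sets $U$ carrying morphisms
\[\tau:\pi^{-1}(U)\to R^\times\quad\text{with}\quad\tau(zh)=\tau(z)\rho(h)\ \text{ for }h\in H_1.\]
The map $[z,w]\mapsto(\pi(z),\tau(z)w)$ trivializes our bundle over $U$.

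Extend $d\rho:\Lie(H_1)\to R$ to a linear map $\theta:\Lie(Z)\to R$, and view $\theta$ as an invariant $R$-valued $1$-form on $Z$. The form $\tau^{-1}d\tau-\theta$ is closed, since $R$ and $Z$ are commutative. It is $H_1$-invariant and vanishes along the fibers of $\pi$. So it is the pullback of a closed regular $R$-valued form $\Omega_\tau$ on $U$.

Fix one pair $(U,\tau)$, and write $\Omega_\tau=\sum_j\eta_jD_j+\sum_l\omega_lN_l$. For any other pair $(U_1,\tau_1)$, the quotient $r=\tau/\tau_1$ is a rational map $A\dashrightarrow R^\times$. With the notation \eqref{eq:unit},
\[\Omega_\tau-\Omega_{\tau_1}=r^{-1}dr=\sum_j\frac{de_j}{e_j}D_j+\sum_ldh_l\,N_l.\]
As $\Omega_{\tau_1}$ is regular on $U_1$, the $\eta_j$ are of the third kind and the $\omega_l$ of the second kind.

Now write $u=u_1+u_2$ with $u_1\in\Lie(Z)(F)$ and $u_2\in\Lie(H)(F)$. Choose $z\in Z(\calU)$ and $h\in\Gaff(\calU)$ with $\dl(z)=u_1$ and $\dl(h)=u_2$. Then $\dl(zh)=u$, so $y=zh\cdot[z_0,w_0]$ for some $z_0\in Z(\calC)$ and some nonzero $w_0\in W(\calC)$. Replacing $z$ by $zz_0$, we have $y=[z,\rho(h)w_0]$.

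The map $Y\to A$ is equivariant, hence onto. So the image $\alpha=\pi(z)$ of $y$ is generic over $F$, and $v=\dl(\alpha)=d\pi(u_1)$ is over $F$. In our trivialization $y$ is the point $(\alpha,[w])$, where $w=\tau(z)\rho(h)w_0$. Differentiating gives
\[w'=\big(\Omega_\tau(v)+M\big)w,\qquad M=\theta(u_1)+d\rho(u_2).\]
The matrix $M$ is over $F$ and commutes with $R$. After permuting the basis, we may write $[w]=[1:g_1:\dots:g_n]$. Then $(\alpha,g)$ solves a twisted Riccati system, and $F(\alpha,g)=F(y)=\Lint$. The last assertion follows from Fact \ref{fact:int}.
\end{proof}

\subsection{With a bounded base change}

Let $B$ be a Borel subgroup of $\Gaff$, with Lie algebra $\fb$. The dimension of $G$ is not bounded in terms of $k$, but the codimension of $B$ is.

\begin{lemma}\label{lem:dim}
We have $\dim G/B\leq k(k+1)/2$.
\end{lemma}

\begin{proof}
By Borel's fixed point theorem, $B$ fixes a point $y_0\in Y(C)$. Let $P$ be the identity component of the stabilizer of $y_0$. Then $\dim G/P\leq\dim Y\leq k$. Since $Y$ maps equivariantly to $G/H$, we have $P\subset\Gaff$, and $B$ is a Borel subgroup of $P$.

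Let $P_1$ be a Levi subgroup of $P$. The kernel of its action on $T_{y_0}Y$ is normal in $P_1$, hence linearly reductive. If $\mathfrak m$ is the maximal ideal of $\mathcal O_{Y,y_0}$, this kernel acts trivially on each $\mathfrak m^i/\mathfrak m^{i+1}$. It therefore acts trivially on each $\mathcal O_{Y,y_0}/\mathfrak m^i$, and so on $Y$. Thus $P_1$ embeds in $\mathrm{GL}_k$. Now $\dim P/B$ is the dimension of a maximal unipotent subgroup of $P_1$, so it is at most $k(k-1)/2$. Adding the two bounds gives the lemma.
\end{proof}

Next we triangularize the action of $\fb$ by derivations on $C(Y)$. Let $C_1$ be the subfield killed by $\fb$. It is classical that $C(Y)$ is purely transcendental over $C_1$, and rational triangularizations are studied by Popov \cite{Pop}. We need a polynomial version.

\begin{lemma}\label{lem:tri}
Let $g_1,\dots,g_r$ generate $C_1$ over $C$. There are $g_{r+1},\dots,g_m$, algebraically independent over $C_1$ and generating $C(Y)$ over $C_1$, such that
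\[\xi(g_i)\in Cg_i+C[g_1,\dots,g_{i-1}]\qquad\text{for all }\xi\in\fb\text{ and }i\leq m.\]
\end{lemma}

\begin{proof}
Call $f\neq0$ an eigenfunction of weight $\chi\in\fb^*$ if $\xi(f)=\chi(\xi)f$ for all $\xi$. The field $C_2$ generated by all eigenfunctions is generated over $C$ by finitely many of them. Choose Laurent monomials $g_{r+1},\dots,g_s$ in these generators, whose weights form a $\mathbb Z$-basis of the group generated by their weights. Two eigenfunctions of the same weight have their ratio in $C_1$, so $C_2=C_1(g_{r+1},\dots,g_s)$. Distinct monomials in $g_{r+1},\dots,g_s$ have distinct weights, so they are linearly independent over $C_1$.

By Fact \ref{fact:gp}(2) applied to $B$, the variety $Y$ embeds equivariantly in the projectivization of a $B$-module, and we may assume that it lies in no hyperplane. Dividing all linear forms by a semi-invariant one gives a finite-dimensional $\fb$-stable subspace $W_1\subset C(Y)$ that generates $C(Y)$.

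Suppose that $g_1,\dots,g_i$ have been constructed, with $i\geq s$, and that the fraction field $Q$ of $R_i=C[g_1,\dots,g_i]$ is not $C(Y)$. By triangularity, $R_i$ is a union of finite-dimensional $\fb$-stable subspaces. Lie's theorem applied to $W_1/(W_1\cap Q)$ gives $f\in W_1\setminus Q$ with $\xi(f)\in Cf+(W_1\cap Q)$ for all $\xi$. The ideal
\[\{e\in R_i: e(W_1\cap Q)\subset R_i\}\]
is nonzero and $\fb$-stable. By Lie's theorem again, it contains an eigenfunction $e$. Then $g_{i+1}=ef$ is not in $Q$ and satisfies $\xi(g_{i+1})\in Cg_{i+1}+R_i$.

If $g_{i+1}$ were algebraic over $Q$, then subtracting the average of its conjugates would give an eigenfunction outside $Q$. This contradicts $C_2\subset Q$. So $g_{i+1}$ is transcendental over $Q$, and the construction stops after finitely many steps.
\end{proof}

\begin{theorem}\label{thm:tri}
The type $p$ is almost $\calC$-internal if and only if there are a differential field $K\supset F$ with $\trdeg(K/F)\leq k(k+1)/2$ and a tuple $g_1,\dots,g_{k+1}\in K(V)$ of full rank that solves a triangular system over $K$. It is $\calC$-internal if and only if we can moreover have $K(V)=K(g_1,\dots,g_{k+1})$.
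\end{theorem}

\begin{proof}
The elements satisfying a nontrivial linear differential equation over $K$ form a $K$-algebra. This algebra contains $g$ as soon as it contains $g'-\lambda g$ for some $\lambda\in K$. By induction it contains every solution of \eqref{tri}. Fact \ref{fact:int} over $K^{\mathrm{alg}}$ then shows that the conditions are sufficient.

For necessity we use Lie's method of reduction to a subgroup (see \cite{BM}). Choose $\gamma\in G(\calU)$ with $\dl(\gamma)=u$, independent from $L$ over $F$. Then $y=\gamma c$ for some $c\in Y(\calC)$. Let $\bar\gamma$ be the image of $\gamma$ in $G/B$, and $K=F(\bar\gamma)$. This is a differential field because $\bar\gamma'=u\cdot\bar\gamma$, and its transcendence degree is bounded by Lemma \ref{lem:dim}.

As $B$ is connected, solvable and linear, $G\to G/B$ is Zariski locally trivial. So $\bar\gamma$ lifts to some $s\in G(K)$. Then $\beta=s^{-1}\gamma$ is a point of $B$, and
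\[\dl(\beta)=\dl(s^{-1})+\operatorname{Ad}(s^{-1})u\]
is over $K$. Write it as $\sum_ja_j\xi_j$, with $a_j\in K$ and $\xi_j\in\fb$. The point $y_1=s^{-1}y=\beta c$ is generic in $Y$ over $K$, and $K(y_1)=K\Lint$. For $g\in C(Y)$ we have
\[g(y_1)'=\sum_ja_j\,\xi_j(g)(y_1).\]
So the functions of Lemma \ref{lem:tri}, evaluated at $y_1$, solve a triangular system over $K$ and generate $K\Lint$.

By the primitive element theorem we can take $r=\trdeg(C_1/C)+1$ in that lemma. This gives $\dim Y+1$ functions. If $p$ is almost $\calC$-internal then $\dim Y=k$, and we conclude by Fact \ref{fact:int}.
\end{proof}

Note that the proof gives $K=F$ when $G$ is linear and solvable.

\subsection{Optimality}

\begin{proposition}\label{prop:sharp}
For every $k$, there is an internal system \eqref{sys} with the following property. If a triangular system over $K$, in any number of unknowns, has a solution of full rank in $K(x_1,\dots,x_k)$, then $\trdeg(K/F)\geq k(k+1)/2$.
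\end{proposition}

\begin{proof}
Let $M$ be a square matrix of size $k+1$ with differentially independent entries, and $F$ the algebraic closure of the differential field that they generate. The equation $w'=Mw$ has Galois group $\mathrm{GL}_{k+1}$. Take the system \eqref{ric} with $A=0$ and $S=M$.

Let $K$ be as in the statement, and let $a_0,\dots,a_k$ be independent generic solutions over $K$. Each $a_i$ is algebraic over $K$ and a solution of a triangular system. There are $e_i\neq0$ with $e_i'/e_i\in K(a_i)$ such that the vectors $e_i(1,a_i)$ form a fundamental matrix $\Phi$ of $w'=Mw$. Thus $\Phi$ is obtained from $K\calC$ by adjoining integrals, exponentials of integrals and algebraic elements. The identity component of the Galois group of $K\calC(\Phi)/K\calC$ is therefore solvable \cite[Section 1.5]{PS}, so $\trdeg(K\calC(\Phi)/K\calC)\leq(k+1)(k+2)/2$. But $\trdeg(F\calC(\Phi)/F\calC)=(k+1)^2$, and the difference is $k(k+1)/2$.
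\end{proof}

We turn to the number of unknowns. Say that a system \eqref{sys} has a \emph{rational reduction over $K$} if there are $g_1,\dots,g_k\in K(x_1,\dots,x_k)$, algebraically independent over $K$, such that $K(g_1,\dots,g_k)$ is a differential field contained in $\calI_{K^{\mathrm{alg}}}$. A solution of full rank of a triangular system in $k$ unknowns is an example.

\begin{theorem}\label{thm:k}
\leavevmode
\begin{enumerate}
\item If $k\leq3$, every almost internal system \eqref{sys} has a rational reduction over $F$, and $k$ unknowns suffice in the first assertion of Theorem \ref{thm:tri}.
\item For every $k\geq4$ and every $N$, there is an almost internal system \eqref{sys} over $F=\bC(t)^{\mathrm{alg}}$, with $t'=1$, that has no rational reduction over any $K$ with $\trdeg(K/F)\leq N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that rationality and unirationality are unaffected by extensions of algebraically closed fields.

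(1) The variety $Y$ is unirational, so $G$ is linear by Fact \ref{fact:gp}(2). If $G$ is trivial, a transcendence basis of $C(Y)$ gives $k$ independent first integrals, and both assertions hold. Otherwise $B$ is nontrivial, so $C_1$ has transcendence degree at most two. It is unirational, hence rational by the theorems of L\"uroth and Castelnuovo. We may then take $r=\trdeg(C_1/C)$ in Lemma \ref{lem:tri}. This gives $k$ unknowns, and shows that $\Lint=F(Y)$ is purely transcendental over $F$.

(2) We construct a system for which $\Lint$ is not rational and has no proper differential subfield of finite index. Let $T\subset\bA^4$ be the threefold
\[\sum_{i+j\leq2}q_{ij}(x_1,x_2)\,x_3^ix_4^j=0,\]
where the $q_{ij}$ are very general complex polynomials of degree two. It is an open subset of a very general hypersurface of bidegree $(2,2)$ in $\bP^2\times\bP^2$. Such a hypersurface is not stably rational \cite{HT,BB}. The generic fibers of both of its projections to $\bP^2$ are smooth conics.

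Setting $x_4=t$ gives a quadratic equation in $x_3$, with discriminant
\[\Delta=(q_{10}+q_{11}t)^2-4q_{20}(q_{00}+q_{01}t+q_{02}t^2)\in F[x_1,x_2].\]
The coefficients of $1$ and $t^2$ are $q_{10}^2-4q_{20}q_{00}$ and $q_{11}^2-4q_{20}q_{02}$. For general $q_{ij}$, they are squarefree quartics and are not proportional. In particular $\Delta$ is a squarefree quartic.

Let $b=(b_1,\dots,b_k)\in\calC^k$ be a generic point of $T\times\bA^{k-4}$ over $F$, and let $r^2=\Delta(b_1,b_2)$. Let $m=(m_1,\dots,m_n)$ list the monomials of degree at most $2N+1$ in $k$ variables. Choose $z$, transcendental over $F(b,r)$, with
\[z'=\sum_{j=1}^n\frac{m_j(b)}{t-j},\]
and put $L=F(b,r,z)$. Pick $\ell_j$ with $\ell_j'=1/(t-j)$. Then $z-\sum_jm_j(b)\ell_j$ is a constant. So $F(b,z)\subset\calI_F$, and $L$ is algebraic over $\Lint$.

\begin{claim}
$L$ is purely transcendental of degree $k$ over $F$. It is thus the function field of an almost internal system \eqref{sys}.
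\end{claim}

\begin{proof}[Proof of claim]
The field $F(b_1,b_2,r)$ is the function field of the surface $x_4=t$ in $T$. This surface is a conic bundle over the $x_3$-line, so it is rational by Tsen's theorem. Over its function field, the smooth conic with generic point $(b_3,b_4)$ has a rational point, with $x_4=t$. Hence $F(b_1,\dots,b_4,r)$ is rational, and $L$ is purely transcendental over it.
\end{proof}

\begin{claim}\label{cl:r}
$r\notin\calI_F$.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise $r\in K_1\calC$ for some algebraically closed differential field $K_1\supset F$, independent from $(b_1,b_2)$ over $F$. By Fact \ref{fact:kol}(1), the quadratic extension $K_1(b_1,b_2,r)$ of $K_1(b_1,b_2)$ comes from a quadratic extension of $(K_1\cap\calC)(b_1,b_2)$. So $\Delta=\Delta_1f^2$, where $\Delta_1$ is a squarefree polynomial with constant coefficients and $f\in K_1(x_1,x_2)$. As $\Delta$ is squarefree, $f\in K_1$. The ratios of the coefficients of $\Delta$ are then constants of $\bC(t)$. This makes the coefficients of $1$ and $t^2$ proportional, a contradiction.
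\end{proof}

Now let $\trdeg(K/F)\leq N$. We may assume that $K$ is algebraically closed. By Claim \ref{cl:r} we have $r\notin\calI_K$, so $KL\cap\calI_K=K(b,z)$. Put
\[\Lambda=\Big\{a\in\calC^n:\sum_ja_j\ell_j\text{ is algebraic over }K\calC\Big\}.\]
This vector space is invariant under the automorphisms of $\calU$ over $K$. The $\ell_j$ are algebraically independent over $F\calC$, by Fact \ref{fact:kol}(2) applied over $\calC(t)$. Therefore $\dim\Lambda\leq N$.

\begin{claim}\label{cl:sec}
Let $b^*$ be a conjugate of $b$ over $K$, and $e,e^*\in\calC$. If the vector $e\,m(b)+e^*m(b^*)$ is in $\Lambda$, then it is zero.
\end{claim}

\begin{proof}[Proof of claim]
Take $N+1$ conjugates of $(e,e^*,b,b^*)$, independent over $K$. The points coming from different conjugates are distinct. By interpolation, the values of $m$ at any $2N+2$ distinct points are linearly independent. So if our vector were nonzero, its conjugates would be $N+1$ linearly independent vectors of $\Lambda$.
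\end{proof}

In particular $m(b)\notin\Lambda$, so $z$ is transcendental over $K\calC$.

Suppose that $L_1=K(g_1,\dots,g_k)$ is a rational reduction. Then $K(b,z)$ is a finite extension of $L_1$. Let $\sigma:K(b,z)\to\calU$ be a field embedding over $L_1$. It commutes with the derivation, so $\sigma(z)-\sum_jm_j(\sigma b)\ell_j$ is a constant. Both $z$ and $\sigma(z)$ have their derivatives in $K\calC$, and they are algebraically dependent over $K\calC$. By Fact \ref{fact:kol}(2), there is a nonzero $(e,e^*)\in\calC^2$ with $ez+e^*\sigma(z)\in K\calC$. Claim \ref{cl:sec} gives $e\,m(b)+e^*m(\sigma b)=0$. Looking at the monomials of degree at most one, we find $\sigma b=b$.

As $\sigma$ was arbitrary, $K(b)\subset L_1$, and so $z'\in L_1$. Let $\bar z\in L_1$ be the average of the $\sigma(z)$. Then $z-\bar z$ is a constant of $K(b,z)$. It lies in $K(b)$, because $z$ is transcendental over $K\calC$. Thus $L_1=K(b,z)$. But this is the function field of $T\times\bA^{k-3}$ over $K$, which is not rational.
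\end{proof}

Theorems \ref{thm:ric}, \ref{thm:tri} and \ref{thm:k}, with Proposition \ref{prop:sharp}, prove the main theorem.

\subsection{Autonomous case}

Assume that $F=C$, and let $I=L\cap\calC$ be the field of rational first integrals. Given an abelian quotient $(A,\alpha,v)$, call $g\in L$:
\begin{itemize}
\item \emph{multiplicative} if $g'=(\lambda+\eta(v))g$, with $\lambda\in F$ and $\eta$ of the third kind,
\item \emph{additive} if $g'=c_0+\sum_lc_l\,\omega_l(v)$, with all $c_l\in I$ and the $\omega_l$ of the second kind.
\end{itemize}

\begin{theorem}\label{thm:aut}
There is an abelian quotient $(A,\alpha,v)$ such that $\Lint$ is generated over $F(A)$ by multiplicative and additive functions. The type $p$ is almost $\calC$-internal if and only if, for some abelian quotient, $L$ has a transcendence basis $(g_i)$ over $F(A)$ made of such functions.

In that case, write $g_i'=a_ig_i$ or $g_i'=b_i$, according to the kind of $g_i$. Then $p$ is weakly $\calC$-orthogonal if and only if the following three conditions hold:
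\begin{enumerate}
\item $v$ is not tangent to a proper abelian subvariety of $A$,
\item the $a_i$ are $\mathbb Z$-linearly independent modulo $\{f'/f:f\in F(A)^\times\}$,
\item the $b_i$ are in $F(A)$ and are $F$-linearly independent modulo $\{f':f\in F(A)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A multiplicative function is the product of a solution of $z'=\lambda z$ and a solution of $z'=\eta(v)z$. An additive function is a $\calC$-linear combination of $1$ and of solutions of $z'=1$ and $z'=\omega_l(v)$. So both lie in $\Lint$ by Lemma \ref{lem:abel}.

By Theorem \ref{thm:ric}, we have $\Lint=F(\alpha,[w])$ for some $w\in L^{n+1}$ with $w'=(S-\kappa)w$, where $\kappa\in L$ and $S$ is as in Definition \ref{def:ric}. The matrix $M$ is now constant. Decompose $F^{n+1}=\bigoplus_\nu W_\nu$ into joint generalized eigenspaces of $M$ and the $D_j$. Fix $\nu$ such that the component $w_\nu$ of $w$ is nonzero. On $W_\nu$ we have
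\[S=\lambda_\nu+\eta_\nu(v)+N_0+\sum_l\omega_l(v)N_l,\]
where $\lambda_\nu\in F$, the form $\eta_\nu$ is of the third kind, and $N_0=M-\lambda_\nu$ is nilpotent.

Let $Q$ be the $I$-algebra of endomorphisms of $I\otimes W_\nu$ generated by $N_0$ and the $N_l$. It is commutative and local, with nilpotent maximal ideal $\mathfrak n$ and residue field $I$. Put $Q_L=L\otimes_IQ$. The $L$-vector space $Q_Lw_\nu$ is stable under differentiation, so its reduced echelon basis has entries in $I$. One of these basis vectors, say $w_\nu^0$, lies outside $\mathfrak nQ_Lw_\nu$. Then $w_\nu=qw_\nu^0$ for a unit $q$ of $Q_L$.

Replace $Q$ by its quotient by the annihilator of $w_\nu^0$. The equation for $w_\nu$ becomes $q'=(S-\kappa)q$. Write
\[q=e_\nu\exp\Big(\sum_jh_{\nu j}T_j\Big),\]
where $(T_j)$ is an $I$-basis of $\mathfrak n$, $e_\nu\in L^\times$ and $h_{\nu j}\in L$. Separating scalar and nilpotent parts gives
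\[\frac{e_\nu'}{e_\nu}=\lambda_\nu+\eta_\nu(v)-\kappa,\qquad\sum_jh_{\nu j}'T_j=N_0+\sum_l\omega_l(v)N_l.\]
So the $h_{\nu j}$ are additive, and the ratios $e_\nu/e_{\nu'}$ are multiplicative. The point $[w]$ is rational over the field that these functions generate over $I$. The elements of $I$ are themselves multiplicative, so the first assertion follows. The second follows from it and Fact \ref{fact:int}.

If $p$ is weakly $\calC$-orthogonal then $I=F$, so the $b_i$ are in $F(A)$. If $v$ were tangent to a proper abelian subvariety $A_1$, the functions on $A/A_1$ would be first integrals. A relation as in (2) or (3) would give a first integral $f^{-1}\prod g_i^{n_i}$ or $\sum c_ig_i-f$ outside $F$. So the three conditions hold.

Conversely, assume them. The constants of $F(A)$ form a subfield stable under translations. This is the function field of a quotient of $A$ on which $v$ vanishes, so it equals $F$ by (1). In a differential closure of $F(A)$, choose nonzero solutions $g_i^*$ of the equations satisfied by the $g_i$. They are algebraically independent over $F(A)$ by (2), (3) and Fact \ref{fact:kol}(2). So $F(A)(g)$ is isomorphic to $F(A)(g^*)$, whose field of constants is $F$. As $L$ is algebraic over $F(A)(g)$, we get $I=F$.
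\end{proof}

If $A=0$, an additive function $g$ satisfies $g'=c_0\in I$. Then either $g'=0$ or $(g/c_0)'=1$. So $\Lint$ is generated by functions satisfying \eqref{EJ}. We recover the main theorem of \cite{EJ}, including its criterion for weak orthogonality.

\section{Applications}\label{sec:app}

\subsection{Non-autonomous systems on the plane}

Eagles and Jimenez suggested that Enriques' classification of the connected algebraic subgroups of the plane Cremona group should lead to a criterion in dimension two. The three families below correspond to the groups in that classification.

\begin{corollary}\label{cor:plane}
A system \eqref{sys} with $k=2$ is almost internal if and only if there are algebraically independent $g_1,g_2\in F(x_1,x_2)$ satisfying one of the following systems, with all coefficients in $F$:
\begin{enumerate}[(a)]
\item $g_i'=a_{i0}+a_{i1}g_1+a_{i2}g_2+g_i(b_1g_1+b_2g_2)$ for $i=1,2$,
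\item $g_i'=a_ig_i^2+b_ig_i+c_i$ for $i=1,2$,
\item $g_1'=ag_1^2+bg_1+c$ and $g_2'=(nag_1+d)g_2+P(g_1)$, where $n\geq2$ is an integer and $P$ is a polynomial of degree at most $n$.
\end{enumerate}
It is internal if and only if we can moreover have $F(g_1,g_2)=F(x_1,x_2)$.
\end{corollary}

\begin{proof}
In the standard affine charts, these are the $F$-linear combinations of the regular vector fields on $\bP^2$, on $\bP^1\times\bP^1$ and on the Hirzebruch surface $\mathbb F_n$. They are thus the equations $y'=u\cdot y$ for the connected automorphism groups of these surfaces, and their solutions lie in $\calI_F$.

Conversely, if the system is almost internal, the surface $Y$ of Proposition \ref{prop:lie} is unirational, hence rational. So it has a birational morphism onto one of the surfaces above. Regular vector fields descend along this morphism, since it is an isomorphism outside finitely many points of the target. The coordinates of the image of $y$ then generate $\Lint$ and satisfy (a), (b) or (c).
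\end{proof}

\subsection{Autonomous systems on other varieties}

It is suggested in \cite[Section 5]{EJ} that the criterion \eqref{EJ} should extend to unirational varieties. Its exact range is larger.

\begin{corollary}
Assume $F=C$, and let $V$ be an irreducible variety of dimension $k$. The following are equivalent:
\begin{enumerate}
\item for every almost internal rational vector field on $V$, there are $k$ algebraically independent functions in $F(V)$ satisfying \eqref{EJ},
\item $V$ has no dominant rational map to a nonzero abelian variety.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (2) we have $A=0$ in Theorem \ref{thm:aut}, which gives (1). Now let $\alpha:V\dashrightarrow A$ be dominant, with $A\neq0$. Extend an invariant vector field $v\neq0$ to a derivation of $F(V)$ that kills a transcendence basis over $F(A)$. This system is almost internal. Functions as in (1) would generate a purely transcendental differential subfield $F(g)$ of some finite index $d$. The sum of the images of $\alpha$ under the $d$ embeddings of $F(V)$ over $F(g)$ would have logarithmic derivative $dv\neq0$. But this sum lies in $A(F(g))=A(F)$, a contradiction.
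\end{proof}

First integrals are really needed as coefficients in Theorem \ref{thm:aut}.

\begin{example}\label{ex:ell}
Let $A$ be an elliptic curve $y^2=4x^3+ax+b$ over $F=C$. On $A\times\bA^2$, consider the system
\[x'=y,\qquad c'=0,\qquad h'=c+x.\]
It is internal, since $h$ is additive. Put $L_1=F(c)(A)$. We show that any $g\in L$ with $g'/g\in F(A)$ or $g'\in F(A)$ lies in $L_1$.

The forms $dx/y$ and $x\,dx/y$ are linearly independent over $F(c)$ modulo exact forms. So $c+x$ is not a derivative in $L_1$, and $L=L_1(h)$ has constants $F(c)$. The operator $\partial_h$ commutes with the derivation. If $g'/g\in F(A)$, then $\partial_hg/g\in F(c)$, which forces $\partial_hg=0$ because $g$ is rational in $h$. If $g'\in F(A)$, then $e=\partial_hg\in F(c)$ and $g-eh\in L_1$. So $(g'-ec-ex)\,dx/y$ is exact. Applying $\partial_c$ gives $\partial_c(ec)=\partial_ce=0$, whence $e=0$.

Now let $G$ be a connected commutative group with an invariant vector field. A rational section of $G\to G/\Gaff$ shows that $F(G)$ is generated over $F(G/\Gaff)$ by functions whose derivative or logarithmic derivative lies in $F(G/\Gaff)$. Moreover, any rational map from $A\times\bA^2$ to an abelian variety factors through $A$. So any differential embedding of $F(G)$ in $L$ over $F$ has its image in $L_1$. Our system is therefore not a finite cover of an invariant vector field on a commutative group.
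\end{example}

\subsection{Birational linearization}

A remark in \cite[Section 3.1]{EJ} suggests that an autonomous system \eqref{sys} is internal exactly when functions satisfying \eqref{EJ} can be chosen to define a birational transformation of $\bA^k$. Call the system \emph{linearizable} in that case. The obstruction turns out to be the same as for solvable subgroups of Cremona groups \cite{Pop}.

\begin{corollary}\label{cor:bir}
An autonomous system \eqref{sys} is linearizable if and only if it is internal and its field of first integrals $I$ is purely transcendental over $F$. For $k\leq3$, all internal autonomous systems \eqref{sys} are linearizable. For each $k\geq5$, there is one over $\bC$ that is not.
\end{corollary}

\begin{proof}
Consider a finite tuple of nonzero functions satisfying \eqref{EJ}. Apply a suitable invertible monomial transformation to those of the first kind, and subtract one of the second kind from the others. We obtain a tuple $(c,h)$ of the same length, generating the same field over $F$, in which the $c_j$ are in $I$, at most one $h_i$ has derivative $1$, and the other $h_i$ have $\mathbb Q$-linearly independent eigenvalues. By Fact \ref{fact:kol}(2), the $h_i$ are algebraically independent over $I$.

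If the system is internal, Theorem \ref{thm:aut} thus gives $L=I(h)$. If $I$ is also purely transcendental, we append independent generators of $I$ to $h$ and obtain a linearization. Conversely, a linearizable system is internal, and $L=F(c,h)$ with $(c,h)$ of length $k$. Then $I$ is algebraic over $F(c)$, which is algebraically closed in $L$. So $I=F(c)$.

Let the system be internal, with $k\leq3$. Either $I=L$, or $I$ is unirational of transcendence degree at most two. In both cases $I$ is rational.

Finally, there is an irrational complex threefold $T$ such that $T\times\bA^2$ is rational \cite{BCSS,SB}. For $k\geq5$, consider on the rational variety $T\times\bA^{k-3}$ the vector field $\sum_i\lambda_iz_i\,\partial/\partial z_i$, where the $z_i$ are the coordinates of $\bA^{k-3}$ and the $\lambda_i$ are $\mathbb Q$-linearly independent. It is internal, and $I=\bC(T)$.
\end{proof}

\section{Remarks on generalizations}\label{sec:rem}

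One might hope to strengthen our results in three ways.

\begin{enumerate}[(a)]
\item \emph{Bounding $n$ in Theorem \ref{thm:ric}, or asking for first integrals in Theorem \ref{thm:tri}.} Both are impossible for $k=2$. Consider, over $F=\bC(t)^{\mathrm{alg}}$, the internal system
\[y_1'=0,\qquad y_2'=\sum_{j=1}^m\frac{y_1^j}{t-j}.\]
Suppose that a generic solution over $K$ is algebraic over $K\calC$. Taking $m$ independent solutions and inverting a Vandermonde matrix, we see that all the $\log(t-j)$ are algebraic over $K\calC$. So $\trdeg(K/F)\geq m$. Taking $K$ to be generated by a fundamental matrix of $w'=Sw$, we also get $(n+1)^2\geq m$ for any solution of full rank in Theorem \ref{thm:ric}.

\item \emph{Settling $k=4$ in Corollary \ref{cor:bir}.} We have not done this. The proof shows that, over $\bC$, a counterexample exists if and only if there is an irrational threefold $T$ with $T\times\bA^1$ rational. As far as we know, that question is open.

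\item \emph{Making the criteria effective.} As in \cite{EJ}, we do not bound the degrees of the functions $g_i$. Our criteria therefore do not by themselves give an algorithm for almost internality.
\end{enumerate}

\end{document}
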